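\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Oup}{O^{\uparrow}}
\newcommand{\PSL}{\mathrm{PSL}_3(\bfF_4)}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}_3(\bfF_4)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
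\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Automorphism groups of supersingular $K3$ surfaces]{The automorphism groups of supersingular $K3$ surfaces in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the symplectic automorphism group of every supersingular $K3$ surface in characteristic two is generated by covering involutions of double planes and inversions of elliptic fibrations. The full automorphism group is cyclic of odd order modulo this subgroup. The main step is an analogue, for Borcherds' reflective lattice of rank $22$, of Coble's theorem on the level two congruence subgroup of the Weyl group of $E_{10}$. We also show that, in any characteristic, the symplectic automorphism group of a supersingular $K3$ surface is a quotient of the one for Artin invariant ten.
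\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $X$ be a supersingular $K3$ surface in characteristic $p>0$, that is, a $K3$ surface of Picard number $22$. Its N\'eron--Severi lattice has discriminant $-p^{2\sigma}$ with $1\le \sigma\le 10$ (Artin \cite{Ar}). The surfaces with a given \emph{Artin invariant} $\sigma$ depend on $\sigma-1$ moduli. We write $\Aut_s(X)\subset \Aut(X)$ for the group of \emph{symplectic} automorphisms, those which fix a non-zero regular $2$-form.

Finding geometric generators of an infinite automorphism group of a $K3$ surface is a classical problem. For a general Jacobian Kummer surface it was solved by Kond\=o \cite{Ko}, by means of the Conway--Borcherds theory of the Leech lattice \cite{Bor}, and for several Kummer surfaces of product type by Keum and Kond\=o \cite{KeKo}. Recently Kond\=o and Mukai \cite{KM} treated Kummer surfaces in characteristic $2$. They obtain generators uniformly as inversions of elliptic fibrations, suggest that this may work for other surfaces, and ask for a study of the supersingular case. The quotient of a supersingular abelian surface by $\pm1$ is rational when $p=2$. Among $K3$ surfaces its role is played by inseparable versions of the Kummer construction, which yield supersingular $K3$ surfaces with $\sigma\le 3$ (Kond\=o--Schr\"oer \cite{KSch}, Matsumoto \cite{Ma}).

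For the supersingular $K3$ surface with $\sigma=1$, generators were found by Dolgachev and Kond\=o \cite{DK} when $p=2$ and by Kond\=o and Shimada \cite{KS3} when $p=3$. For $p=\sigma=2$, Shimada \cite{Sh} determined certain finite groups of polarized automorphisms. For $\sigma=10$ and $p=2,3$, Kond\=o and Shimada \cite{KS} gave generators of the symmetry group of the nef cone. That group is far larger than $\Aut(X)$. For $p=2$, a fundamental domain of $\Aut_s(X)$ has the volume of more than $10^{51}$ Conway--Borcherds polyhedra, so its faces cannot be examined one at a time.

In this paper we give generators for \emph{all} supersingular $K3$ surfaces in characteristic $2$, with no restriction on the Artin invariant and no generality assumption.

\begin{maintheorem}[Theorem \ref{Main}]
Let $X$ be a supersingular $K3$ surface in characteristic $2$ with Artin invariant $\sigma$. Then $\Aut_s(X)$ is generated by
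\begin{enumerate}
\item[(a)] the covering involutions of the separable morphisms $X\to\bfP^2$ of degree two, and
\item[(b)] the inversions of the elliptic fibrations on $X$ with a section.
\end{enumerate}
The quotient $\Aut(X)/\Aut_s(X)$ is cyclic of order dividing $2^\sigma+1$.
\end{maintheorem}

All these groups come from a single explicit one. Let $\Delta$ be the incidence graph of the $21$ points and $21$ lines of $\bfP^2(\bfF_4)$, and let $\Cox(\Delta)$ be the Coxeter group with diagram $\Delta$. Then $\Aut_s(X)$ is a quotient of the kernel of a natural surjection
\[
\Cox(\Delta)\rtimes\Aut(\Delta)\longrightarrow O^-_{20}(\bfF_2),
\]
and is isomorphic to this kernel if $\sigma=10$. Part of this holds for every $p$: if $X,X'$ are supersingular $K3$ surfaces in the same characteristic and $\sigma(X)\le\sigma(X')$, then $\Aut_s(X)$ is a quotient of $\Aut_s(X')$ (Theorem \ref{AnyChar}). We do not obtain generators in odd characteristic. Nor do we determine the exact order of the cyclic quotient, which depends on $X$; the bound for it is Nygaard's \cite{Ny}.

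The model for our result is a theorem of Coble \cite{Co}: the level two congruence subgroup for the lattice $E_{10}=U\oplus E_8$ is generated by the conjugates of the Bertini involution. This subgroup is the automorphism group of a general complex Enriques surface (Barth--Peters \cite{BP}). See Allcock \cite{Al} for a modern proof and Griess \cite{Gr} for related quotients of Coxeter groups. Table \ref{table1} shows the parallel.

{\small
\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Surface & Lattice & Reduction mod $2$ & Generators of the kernel\\ \hline
general Enriques & $U\oplus E_8$ & $O^+_{10}(\bfF_2)$ & Bertini involutions\\ \hline
$K3$, $p=2$, $\sigma=10$ & $U\oplus D_{20}$ & $O^-_{20}(\bfF_2)$ & $(-2)$-reflections, double plane involutions\\ \hline
\end{tabular}
\medskip
\caption{Coble's theorem and Theorem \ref{Coble22}}\label{table1}
\end{table}
}

The method is as follows. The duality of \cite{KS} turns the case $\sigma=10$ into a question on the level two congruence subgroup for $U\oplus D_{20}$, whose reflection group was found by Borcherds. As in \cite{Al}, we compare the subgroup generated by our involutions with this reflection group, and never enumerate cosets. The new point is that, modulo the involutions, the reflections in the infinitely many roots of degree one over a fixed isotropic vector fall into only $2^{18}$ classes. One additional reflection then yields all the relations among them. The proof of the Main Theorem uses neither a Torelli theorem nor a computer.

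In Section \ref{sec2} we collect what we need on supersingular $K3$ surfaces, classes of degree two and Borcherds' polyhedron. Section \ref{sec3} contains the analogue of Coble's theorem. In Section \ref{sec4} we pass from Artin invariant ten to smaller ones, and in Section \ref{sec5} we deduce the results on automorphisms.

\medskip
{\bf Notations and convention.}
The base field $k$ is algebraically closed. Root lattices are negative definite, a \emph{root} of an even lattice is a vector of norm $-2$, and $U$ is the hyperbolic plane. The dual of a lattice $S$ is $S^*$, and $S(n)$ is $S$ with its form multiplied by $n$. For $x^2\ne0$ we put
\[
s_x(y)=y-\frac{2\,x\cdot y}{x^2}\,x,\qquad\text{and}\qquad i_x=-s_x\quad\text{if } x^2>0 .
\]
For an even hyperbolic lattice $S$, let $\Oup(S)$ be the group of isometries preserving the positive cone. Let $\Gamma(S)\subset\Oup(S)$ be the subgroup acting trivially on $S^*/S$, and let $W(S)\subset\Gamma(S)$ be the normal subgroup generated by the reflections in roots.

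\section{Preliminaries}\label{sec2}

\subsection{Supersingular $K3$ surfaces and symplectic automorphisms}\label{ssK3}
Let $X$ be a supersingular $K3$ surface and $S=\NS(X)$. Then $S$ is even of signature $(1,21)$ with $S^*/S\cong(\bfZ/p\bfZ)^{2\sigma}$, and for $p=2$ every vector of $S^*$ has integral norm. These properties characterize the lattice, which we denote by $S_{p,\sigma}$ (Rudakov--Shafarevich \cite{RS}; see \cite[Theorem 3.1]{KS}). The group $\Aut(X)$ acts faithfully on $S$ (\cite[\S8, Proposition 3]{RS}).

The $W(S)$-orbit of a vector of $S$ in the closed positive cone contains exactly one nef class, and the primitive nef isotropic classes are the fibers of genus one fibrations (\cite[\S\S3--4]{RS}). We have
\begin{equation}\label{semidirect}
\Gamma(S)=W(S)\rtimes\Gamma_X ,
\end{equation}
where $\Gamma_X$ is the stabilizer of the nef cone in $\Gamma(S)$.

The next lemma is due to Nygaard \cite{Ny}, and the argument goes back to Ogus \cite{Og1}. It is usually stated for odd $p$, so we include a proof.

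\begin{lemma}\label{symplectic}
An automorphism of $X$ is symplectic if and only if it acts trivially on $S^*/S$. The group $\Aut(X)/\Aut_s(X)$ is cyclic of order dividing $p^\sigma+1$.
\end{lemma}
\begin{proof}
Let $\bfH$ be the second crystalline cohomology of $X$, and let $M\subset\bfH$ be the span of $S$ over the Witt ring of $k$. By Poincar\'e duality, $Q=\bfH/M$ is a $\sigma$-dimensional subspace of $M^*/M=(S^*/S)\otimes k$ with $Q^\perp=Q$. Let $\Phi$ be the crystalline Frobenius divided by $p$. It fixes $S$, so it acts on $M^*/M$ through the Frobenius of $k$. A $\Phi$-stable subspace is therefore spanned by elements of $S^*/S$. Since $S\otimes\bfZ_p$ is saturated in $\bfH$ (\cite[Remarque 3.5]{De}), $Q$ contains no non-zero $\Phi$-stable subspace.

Put $\bfH_j=\bfH\cap\Phi^{-1}\bfH\cap\dots\cap\Phi^{-j}\bfH\supset M$. Mazur's theorem (\cite[Theorem 8.26]{BO}) gives $\bfH_0/\bfH_1=H^2(X,\calO_X)$, and $\Phi$ induces semilinear injections $\bfH_j/\bfH_{j+1}\to\bfH_{j-1}/\bfH_j$. So the chain drops by one dimension at each step until it becomes $\Phi$-stable, that is, until it reaches $M$. Hence $\ell=\bfH_{\sigma-1}/M$ is a line, and $\ell,\Phi\ell,\dots,\Phi^{\sigma-1}\ell$ span $Q$. The orthogonal complement of the span of all $\Phi^j\ell$ is $\Phi$-stable and lies in $Q$, so it vanishes. It follows that $M^*/M$ is the direct sum of any $2\sigma$ consecutive lines $\Phi^j\ell$.

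If an automorphism acts on $\ell$ by $\lambda$, then it acts on $\Phi^j\ell$ by $\lambda^{p^j}$ and on $H^2(X,\calO_X)$ by $\lambda^{p^{\sigma-1}}$. With Serre duality this gives the first assertion. The line $\ell$ is perpendicular to $\Phi^j\ell$ for $|j|<\sigma$, hence not to $\Phi^\sigma\ell$. Thus $\lambda^{1+p^\sigma}=1$.
\end{proof}

\subsection{The involution attached to a class of degree two}\label{degree2}
Let $X$ be any $K3$ surface and $h$ a nef class with $h^2=2$. The two lemmas below are familiar in characteristic $\ne2$. We give proofs which do not depend on the characteristic.

\begin{lemma}\label{dichotomy}
Either $|h|$ defines a morphism $X\to\bfP^2$ of degree two, or $h=2F+O$, where $F$ is a fiber of a genus one fibration and $O$ is a section.
\end{lemma}
\begin{proof}
By Riemann--Roch, $\dim|h|\ge2$. Write $|h|=|D|+Z$ with $Z$ the fixed part.

Suppose $D^2>0$. From $2=h^2\ge h\cdot D\ge D^2\ge2$ we get $h\cdot Z=Z^2=0$, so $Z=0$ by the Hodge index theorem. As $h$ is primitive and $\dim|h|\ge 2$, the system is not composed with a pencil. The product of the degree of the map and the degree of its image is at most $2$, and is smaller if there is a base point. Since $X$ is not rational, we are in the first case.

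Suppose $D^2=0$. Then $D=mF$ for a fiber $F$ and $m\ge2$. From $2\ge h\cdot D\ge m$ we get $m=2$, $h\cdot F=1$ and $h\cdot Z=0$. Thus $Z=O+Z'$ with $O$ a section and $Z'$ vertical. Now $0=h\cdot O=Z'\cdot O$ and $0=h\cdot Z'=Z'^2$, so $Z'=0$.
\end{proof}

In the first case let $\varphi\colon X\to T=\bfP^2$ be the morphism given by $|h|$. In the second let $\varphi\colon X\to T$ be the morphism to a $\bfP^1$-bundle over the base given by $2O$, that is, by the $x$-coordinate of the Weierstrass model. In both cases $\varphi$ has degree two. We define $\iota_h\in\Aut(X)$ to be the covering involution if $\varphi$ is separable, and the identity otherwise. In characteristic $2$ the second morphism is inseparable exactly when the fibration is quasi-elliptic. So for $p=2$ the non-trivial $\iota_h$ are precisely the involutions (a) and (b) of the Main Theorem.

\begin{lemma}\label{action}
The action of $\iota_h$ on $S=\NS(X)$ lies in the coset $W(S)\,i_h$.
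\end{lemma}
\begin{proof}
Put $\iota=\iota_h$ and $M=\varphi^*\Pic(T)\otimes\bfQ$. Let $X\to Y\to T$ be the Stein factorization of $\varphi$. The contracted curves are the simple roots of a root lattice $R\subset M^\perp$. Let $w_0$ be the longest element of its Weyl group. We claim that
\begin{equation}\label{iotaformula}
\iota^*=w_0\circ(\id_M\oplus-\id_{M^\perp}).
\end{equation}
This suffices, because $\id_M\oplus-\id_{M^\perp}$ is $i_h$ in the first case and $s_Oi_h$ in the second.

For a curve $C$ on $X$, the divisors $\varphi^*\varphi_*C$ and $C+\iota C$ differ by contracted curves, whether or not $\varphi$ is separable. Hence $\iota^*=-1$ on the orthogonal complement of $M$ and $R$. Clearly $\iota^*=1$ on $M$.

Let $R_y$ be the component of $R$ lying over a singular point $y\in Y$. The map $Y\to T$ is finite and flat of degree two and is not \'etale at $y$. So $y$ is the only point over its image $t$, and $\iota$ preserves $R_y$. We work over the completed local ring of $T$ at $t$. For a curve germ $C$ transversal to one exceptional curve, $\varphi_*C$ is principal, so $C+\iota C$ is principal modulo exceptional curves. The linear forms given by intersection with such germs generate $R_y^*$. Therefore $\iota^*=-1$ on $R_y^*/R_y$. The same is true of $-w_0$. Both are symmetries of the Dynkin diagram, and these act faithfully on $R_y^*/R_y$. Thus $\iota^*=-w_0$ on $R$, which proves \eqref{iotaformula}.
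\end{proof}

\subsection{Borcherds' polyhedron}\label{Borcherds}
Let $L\cong U\oplus D_{20}\cong S_{2,1}$ be the even part of the odd unimodular lattice $I_{1,21}$. We have $L^*/L\cong(\bfZ/2\bfZ)^2$. All vectors of $L^*\setminus L$ have odd norm, and vectors in two different non-zero classes have product in $\frac12+\bfZ$. From now on a \emph{$(\pm1)$-vector} means a vector of $L^*$ of norm $\pm1$. Let $\calW\subset\Oup(L)$ be the group generated by the reflections in all roots of $L$ and all $(-1)$-vectors.

\begin{proposition}\label{polyhedron}{\rm (Borcherds \cite[\S8, Example 5]{Bor}; see Dolgachev--Kond\=o \cite[\S3]{DK})}
A closed fundamental chamber $\calP$ of $\calW$ has $210$ faces, defined by $168$ $(-1)$-vectors and $42$ roots. The $42$ roots are the vertices of $\Delta$, in such a way that two of them have product $1$ if they are adjacent and $0$ otherwise. We have $\Oup(L)=\calW\rtimes G$, where the stabilizer $G$ of $\calP$ is $\Aut(\Delta)$.
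\end{proposition}

The elements of $G$ which do not exchange points and lines form the subgroup $\PGaL$ of index two, and $\PGaL/\PSL\cong\mathfrak S_3$. The group $G$ is the automorphism group of the simple group $\PSL$. In particular each of its non-trivial normal subgroups contains $\PSL$.

Put $V=L/2L^*$. This is a $20$-dimensional space over $\bfF_2$ with the non-degenerate quadratic form $q(x)=x^2/2 \bmod 2$, whose bilinear form is $B(x,y)=x\cdot y\bmod 2$. By \cite[Lemma 1.1]{KS}, $L^*(2)\cong S_{2,10}$. The discriminant group of $L^*(2)$ is $\frac12L/L^*\cong V$. Hence
\begin{equation}\label{duality}
\Gamma(S_{2,10})=\Ker\big(\Oup(L)\to O(V)\big),
\end{equation}
and the $(\pm1)$-vectors are the vectors of norm $\pm2$ in $S_{2,10}$.

\subsection{Orthogonal groups over $\bfF_2$}\label{finite}
A vector $x$ of a quadratic space over $\bfF_2$ is \emph{non-singular} if $q(x)=1$. It then defines the transvection $T_x(y)=y+B(x,y)x$. If the space is non-degenerate of dimension at least $10$, its orthogonal group is generated by transvections, has trivial center, and is transitive on the non-zero vectors with a given value of $q$. Its commutator subgroup is simple of index two (see \cite{Ta} for these facts) and has trivial Schur multiplier (Steinberg \cite{St}). We also use the classical isomorphism $W(E_6)\cong O(E_6/2E_6)=O^-_6(\bfF_2)$.

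\begin{lemma}\label{central}
Let $H$ be a group generated by a conjugacy class of involutions. A surjective homomorphism $H\to O(V)$ with central kernel is an isomorphism.
\end{lemma}
\begin{proof}
Let $C$ be the kernel. The preimage of the commutator subgroup of $O(V)$ splits as $C\times H_1$, where $H_1$ is the commutator subgroup of the preimage. The quotient $H/H_1$ is a central extension of $\bfZ/2\bfZ$ by $C$, so it is abelian. By the hypothesis on $H$ its order is at most two. Hence $C=1$.
\end{proof}

\section{The level two congruence subgroup of Borcherds' lattice}\label{sec3}

Let $N\subset\Oup(L)$ be the group generated by $s_e$ and $i_h$ for all $(-1)$-vectors $e$ and all $(+1)$-vectors $h$. Let $N_0\subset N$ be generated by all $s_e$ and by those $i_h$ for which $h$ is perpendicular to some $(-1)$-vector. Both groups are normal in $\Oup(L)$. They act trivially on $V$, because
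\[
s_e(x)=x+2(x\cdot e)e,\qquad i_h(x)=-x+2(x\cdot h)h .
\]
We shall prove that $N$ is the whole kernel \eqref{duality}. We write $\bar\gamma$ for the image of $\gamma$ in $\Oup(L)/N_0$.

\subsection{Translations}
Let $f\in L$ be primitive and isotropic. The vector $f/2$ is not in $L$ and has even norm, so it is not in $L^*$. Hence $f\cdot L=\bfZ$, and we can write $L=U\oplus K$, where $U$ has a basis $f,g$ with $g^2=0$ and $f\cdot g=1$. For $w\in f^\perp\otimes\bfQ$ consider the Eichler transformation
\[
E_f(w)(x)=x+(x\cdot f)w-(x\cdot w)f-\tfrac12w^2(x\cdot f)f .
\]
It depends only on $w$ modulo $f$, and $E_f(w)E_f(w')=E_f(w+w')$. If $r$ is a root perpendicular to $f$, a direct calculation gives
\begin{equation}\label{parallel}
s_rs_{mf-r}=E_f(mr)\qquad(m\in\bfZ).
\end{equation}

\begin{lemma}\label{translation}
\begin{enumerate}
\item[(i)] $E_f(2w)\in N_0$ for every $w\in K^*$.
\item[(ii)] If $r,r'$ are roots of $L$ with $r\cdot r'=0$ or $2$, then $\bar s_r$ and $\bar s_{r'}$ commute.
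\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $\theta=\id_U\oplus-\id_K$. A vector $y\in K^*\setminus K$ has odd norm, so
\[
e=g+y-\tfrac12(1+y^2)f,\qquad h=e+f
\]
lie in $L^*$. They satisfy $e^2=-1$, $h^2=1$ and $e\cdot h=0$. The element $i_hs_e\in N_0$ is $+1$ on the plane spanned by $e$ and $f$, and $-1$ on its orthogonal complement. This plane is the image of $U\otimes\bfQ$ under $E_f(y)$. Hence
\[
i_hs_e=E_f(y)\,\theta\,E_f(-y)=E_f(2y)\,\theta .
\]
Multiplying two such elements we find $E_f(2y-2y')\in N_0$ for all $y,y'\in K^*\setminus K$. Since $K^*/K\cong(\bfZ/2\bfZ)^2$, every vector of $K^*$ is such a difference $y-y'$.

(ii) We may assume $r\cdot r'=2$ and $r'\ne-r$. Then $r+r'=mf'$ with $f'$ primitive, isotropic and perpendicular to $r$. By \eqref{parallel} and (i), $(s_rs_{r'})^2=E_{f'}(2mr)\in N_0$.
\end{proof}

We call a root $r$ with $r\cdot f=1$ a \emph{section}. The sections are the vectors
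\begin{equation}\label{sections}
r_w=E_f(w)(g-f)=g+w-(1+\tfrac12w^2)f\qquad(w\in K),
\end{equation}
and
\begin{equation}\label{product}
r_w\cdot r_{w'}=-2-\tfrac12(w-w')^2 .
\end{equation}
Put $A=K/2K^*$, a non-degenerate quadratic space of dimension $18$, so that $V=U/2U\oplus A$. Put
\[
\Sigma=\{v\in V : q(v)=1,\ B(v,f)=1\}.
\]
Sending $w$ to the class $v_w$ of $r_w$ gives a bijection $A\to\Sigma$. By Lemma \ref{translation}(i), \emph{the element $\bar s_{r_w}$ depends only on $v=v_w$}. We denote it by $t_v$, and put
\[
H=\la\, t_v : v\in\Sigma\,\ra\subset\Oup(L)/N_0 .
\]
We call $\gamma\in\Oup(L)$ \emph{admissible} if it fixes the class of $f$ in $V$ and
\[
\bar\gamma\,t_v\,\bar\gamma^{-1}=t_{\gamma v}\qquad\text{for all }v\in\Sigma .
\]
The admissible isometries form a group. It contains the stabilizer of $f$, which permutes the sections.

\subsection{The isotropic vector with four hexagons}\label{hexagons}
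We now make a specific choice of $f$. It corresponds to the elliptic fibration with four fibers of type $\tilde A_5$ in \cite[\S4.3]{DK}.

Describe the points and lines of $\bfP^2(\bfF_4)$ by homogeneous coordinates, and let $\Delta_j\subset\Delta$ consist of those with exactly $j$ zero coordinates. The set $\Delta_2$ consists of the vertices and sides of the coordinate triangle, and is a hexagon. Let $f$ be the sum of its six roots. Then $f^2=0$, the members of $\Delta_1$ are sections, and the members of $\Delta_0\cup\Delta_2$ are perpendicular to $f$. In particular $f$ is primitive. Within $\Delta_0$, the point $(1,\alpha,\beta)$ lies on the line $(1,\alpha',\beta')$ if and only if $\{\alpha\alpha',\beta\beta'\}=\bfF_4\setminus\bfF_2$. It follows that $\Delta_0$ consists of three hexagons, one for each value of $\alpha\beta=(\alpha'\beta')^{-1}$. The four hexagons are mutually perpendicular.

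\begin{lemma}\label{HisW}
The image of $\calW$ in $\Oup(L)/N_0$ is $H$.
\end{lemma}
\begin{proof}
The image contains $H$, and by Proposition \ref{polyhedron} it is generated by the $\bar s_x$ with $x\in\Delta$. For $x\in\Delta_1$ we have $\bar s_x\in H$ by definition. A vertex $x$ of one of the four hexagons has product $1$ with its neighbors in $f^\perp$. So $x\cdot K=\bfZ$, and there is a section $r$ with $r\cdot x=1$. Then $r+x$ is also a section and $s_x=s_rs_{r+x}s_r$.
\end{proof}

The hexagons give a sublattice $4A_5$ of $K\cong f^\perp/\bfZ f$, of index $\sqrt{6^4/4}=18$. An element of order two in $K/4A_5\subset(\bfZ/6\bfZ)^4$ has entries $0$ or $3$, and each entry $3$ contributes $-3/2$ to the norm modulo $2$. As $K$ is even, all four entries are $3$. Realize $A_5$ as the vectors with coordinate sum zero in the negative definite $\bfZ^6$. Then $K$ contains
\[
a=(u,u,u,u),\qquad u=\tfrac12(1,1,1,-1,-1,-1),\qquad a^2=-6 .
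\]
The vector $a$ has product $-1$ with the middle simple root $(0,0,1,-1,0,0)$ of each $A_5$. It is perpendicular to the other sixteen simple roots, which span a lattice $R\cong 8A_2$. Since $R$ has odd determinant, its image $\bar R\subset A$ is non-degenerate of dimension $16$.

By \eqref{product} we have $r_0\cdot r_a=1$. So
\[
c=r_0+r_a
\]
is a root with $c\cdot f=2$. Its reflection moves $f$, but fixes the class of $f$ in $V$.

\begin{lemma}\label{key}
The reflection $s_c$ is admissible.
\end{lemma}
\begin{proof}
Let $Y\subset A$ be the set of those $w$ for which $v=v_w$ satisfies $\bar s_ct_v\bar s_c=t_{s_cv}$. For a root $x$ of $R$ we have $c\cdot x=0$ and $c\cdot(f-x)=2$. By Lemma \ref{translation}(ii) and \eqref{parallel}, $s_c$ commutes with $E_f(x)$ modulo $N_0$, and hence also on $V$. Since $E_f(x)$ is admissible, $Y$ is invariant under translation by $x$. Thus $Y$ is a union of cosets of $\bar R$.

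Let $b$ be the middle simple root of the first $A_5$. The four cosets of $\bar R$ are represented by $0,a,b,a-b$. Indeed, $a$ is non-zero in $A$ and perpendicular to $\bar R$, so it is not in $\bar R$; and $B(a,\cdot)$ vanishes on $\bar R$ and on $a$, but not on $b$.

We have $s_cr_0=-r_a$, so $0,a\in Y$. We have $b^2=-2$ and $(a-b)^2=-6$, so \eqref{product} gives $c\cdot r_b=c\cdot r_{a-b}=0$. Hence $b,a-b\in Y$, and $Y=A$.
\end{proof}

\begin{lemma}\label{generate}
The transvections in $a$ and in the roots of $4A_5$ generate $O(A)$. Moreover $O(V)\cong O^-_{20}(\bfF_2)$.
\end{lemma}
\begin{proof}
Let $J$ be the group generated by these transvections. The eight copies of $A_2$ give anisotropic planes $P_1,\dots,P_8\subset A$, where $P_{2j-1},P_{2j}$ come from the $j$-th $A_5$. Let $P_0$ be the plane $\bar R^\perp$. Modulo $2$, the simple roots of the $j$-th $A_5$ together with $a$ form a diagram $E_6$. They therefore span a copy of $E_6/2E_6$. It contains $P_{2j-1},P_{2j}$ and is perpendicular to the other six planes in $\bar R$, so it equals $P_0\oplus P_{2j-1}\oplus P_{2j}$. Comparing Arf invariants, we see that $P_0$ is anisotropic. Thus $A$ is the sum of nine anisotropic planes, and $V$ is of minus type.

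By \S\ref{finite}, $J$ contains the orthogonal group of each $P_0\oplus P_{2j-1}\oplus P_{2j}$. Hence it contains every isometry which permutes the nine planes. Call the number of non-zero components of a vector its weight. The non-singular vectors are those of odd weight, and those of weight $1$ or $3$ lie in the orbit $Ja$. Given $x$ of odd weight $m\ge5$, choose $y$ of weight $3$, supported inside the support of $x$ and agreeing with $x$ in exactly two of its non-zero components. Then $T_y\in J$, $B(x,y)=1$, and $T_yx=x+y$ has weight $m-2$. By induction all non-singular vectors lie in $Ja$. So $J$ contains all transvections.
\end{proof}

\begin{lemma}\label{relations}
Let $v,v'\in\Sigma$.
\begin{enumerate}
\item[(i)] If $B(v,v')=0$, then $t_v$ and $t_{v'}$ commute.
\item[(ii)] If $B(v,v')=1$, then $\tau=t_vt_{v'}t_v$ satisfies $\tau t_x\tau^{-1}=t_{T_{v+v'}x}$ for all $x\in\Sigma$.
\end{enumerate}
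\end{lemma}
\begin{proof}
The set $\Sigma$ maps bijectively to $\{v\in V: B(v,f)=1\}/\la f\ra$, an affine space under $A$. So the admissible isometries act on $\Sigma\cong A$ by affine maps with linear parts in $O(A)$. The $E_f(w)$, $w\in K$, give all translations. The reflection in a root $x\in K$ has linear part $T_x$, and $s_c$ has linear part $T_a$. By Lemmas \ref{key} and \ref{generate} we obtain the whole group $A\rtimes O(A)$. Since $B(v_w,v_{w'})=q(w-w')$, the admissible isometries are transitive on the ordered pairs of distinct elements of $\Sigma$ with a given value of $B$. It is therefore enough to check each assertion for one such pair.

For (i), let $w$ be the sum of two roots in different copies of $A_5$. Then $w\ne0$ in $A$ and $r_0\cdot r_w=0$. For (ii), let $b\in K$ be a root. Then $r_0\cdot r_b=-1$, and $s_{r_0}s_{r_b}s_{r_0}$ is the reflection in $r_b-r_0$. It fixes $f$, so it is admissible.
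\end{proof}

\begin{proposition}\label{reflectionpart}
The natural map $H\to O(V)$ is an isomorphism. Consequently $\calW\to O(V)$ is surjective, and its kernel is contained in $N_0$.
\end{proposition}
\begin{proof}
Let $Z$ be the center of $H$. To each non-singular $x\in V$ we attach an element $\tau_x\in H/Z$. If $x\in\Sigma$, let $\tau_x$ be the class of $t_x$. Otherwise $B(x,f)=0$, and $x$ has a non-zero component in $A$. So there is $v\in\Sigma$ with $B(x,v)=1$. Then $v+x\in\Sigma$, and we let $\tau_x$ be the class of $t_vt_{v+x}t_v$. By Lemma \ref{relations}(ii), the elements obtained from different $v$ conjugate the generators of $H$ in the same way. Hence $\tau_x$ does not depend on $v$.

We claim that in $H/Z$
\begin{equation}\label{conj}
\tau_v\tau_x\tau_v=\tau_{T_vx}\qquad\text{for all $v\in\Sigma$ and all non-singular $x$.}
\end{equation}
If $B(v,x)=1$, this follows from the definition of $\tau_{v+x}$ when $x\in\Sigma$, and from that of $\tau_x$ when $x\notin\Sigma$. If $B(v,x)=0$, it follows from Lemma \ref{relations}(i) when $x\in\Sigma$, and from Lemma \ref{relations}(ii) when $x\notin\Sigma$.

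The elements representing $\tau_x$ act on $V$ as $T_x$, so $H\to O(V)$ is surjective. As $O(V)$ has trivial center, the map factors through $H/Z$. By \eqref{conj}, the kernel of $H/Z\to O(V)$ commutes with every $\tau_x$ and is therefore central. The $t_v$ are conjugate in $H$, by Lemma \ref{relations}(ii) and because the non-singular vectors span $A$. Lemma \ref{central} now gives $H/Z\cong O(V)$. Applying it again, to $H$, gives $Z=1$. The last assertion follows from Lemma \ref{HisW}.
\end{proof}

\subsection{The symmetries of the polyhedron}
Let $\pi\colon\Oup(L)\to G$ be the projection with kernel $\calW$.

\begin{lemma}\label{symmetries}
We have $\pi(N_0)\supset\PGaL$ and $\pi(N)=G$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a negative definite unimodular lattice of rank $21$, and let $I=\bfZ h\oplus\Lambda$ with $h^2=1$. Then $I\cong I_{1,21}$, and we identify its even part with $L$ in such a way that $h\in\calP$. A vector of $L^*\setminus I$ has non-integral product with $h$. So the mirrors of $\calW$ through $h$ are those of the vectors of norm $-1$ and $-2$ in $\Lambda$. The faces of $\calP$ through $h$ form a simple system for this finite reflection group. Let $w_0$ be its longest element. Then $w_0i_h$ fixes $h$ and permutes the simple system, so it preserves $\calP$. Thus
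\[
\pi(i_h)=w_0i_h .
\]
The square of this element is $1$. A component of type $A_n$ of the simple system is a path in $\Delta$, and $\pi(i_h)$ reverses this path. We apply this to two lattices from the table in \cite[Chap.~16]{CS}.

(1) Let $\Lambda=\la-1\ra^{\oplus6}\oplus A_{15}^+$. Here $A_{15}^+$ is the unimodular overlattice of $A_{15}$ of index four, whose non-trivial cosets have shortest vectors of norm $-3,-4,-3$. Then $i_h\in N_0$, and the finite reflection group has type $B_6+A_{15}$. The element $\pi(i_h)$ fixes the middle vertex of the path $A_{15}$, so it lies in $\PGaL$.

Consider its action on the three non-zero classes of $L^*/L$. Reflections in roots act trivially. The involution $i_h$ and the reflections in the six generators of $\la-1\ra^{\oplus6}$ all act as the transposition fixing the class of $h$. The product of these six reflections is the longest element of $B_6$. Hence $\pi(i_h)$ acts as a transposition, and does not belong to the simple group $\PSL$. Its image in $\PGaL/\PSL\cong\mathfrak S_3$ therefore has order two. As $\pi(N_0)$ is normal in $G$, it contains $\PGaL$.

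(2) Let $\Lambda$ be generated by $A_{20}\oplus\bfZ y$, where $y^2=-21$, and by $\xi=\omega+\frac8{21}y$, where $\omega\in A_{20}^*$ has norm $-20/21$. As $\xi^2=-4$ and the index is $21$, this lattice is integral and unimodular. For $1\le m\le20$, the shortest vectors in the coset of $m\xi$ have norm
\[
-\big(m(21-m)+n^2\big)/21,\qquad n\equiv8m \bmod 21,\quad |n|\le10 .
\]
This is $-4$ for $m=1,20$, is $-3$ for $m=2,19$, and is less than $-2$ for all other $m$. So the finite reflection group has type $A_{20}$. Now $\pi(i_h)$ exchanges two adjacent vertices of $\Delta$, and hence does not lie in $\PGaL$. Thus $\pi(N)=G$.
\end{proof}

\begin{theorem}\label{Coble22}
There is an exact sequence
\[
1\longrightarrow N\longrightarrow\Oup(L)\longrightarrow O^-_{20}(\bfF_2)\longrightarrow1 ,
\]
and $[N:N_0]\le2$.
\end{theorem}
\begin{proof}
Let $\Gamma\supset N$ be the kernel of $\Oup(L)\to O(V)$. By Proposition \ref{reflectionpart} this map is surjective, and $\Gamma\cap\Ker\pi\subset N_0$. Therefore $[\Gamma:N]=[\pi(\Gamma):\pi(N)]$ and $[\Gamma:N_0]=[\pi(\Gamma):\pi(N_0)]$. Apply Lemma \ref{symmetries}.
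\end{proof}

The group $W(S_{2,10})$ is generated by the reflections in $(-1)$-vectors. It is the normal closure in the Coxeter group $\calW$ of the $168$ simple reflections of this kind. The product of the reflections in a root and in a $(-1)$-vector has order $2$, $4$ or $\infty$. So killing these $168$ generators imposes no relation on the other $42$, and $\Oup(L)/W(S_{2,10})\cong\Cox(\Delta)\rtimes\Aut(\Delta)$ (compare \cite{KS}). Hence
\begin{equation}\label{universal}
\Gamma(S_{2,10})/W(S_{2,10})\ \cong\ \mathfrak K:=\Ker\big(\Cox(\Delta)\rtimes\Aut(\Delta)\to O^-_{20}(\bfF_2)\big).
\end{equation}

\section{Lowering the Artin invariant}\label{sec4}

In this section $p$ is any prime. Let $S=S_{p,\sigma}$ with $\sigma\le9$. Since $22\ge2\sigma+3$, we can write $S=U\oplus K$ (Nikulin \cite[Corollary 1.13.5]{Ni}). Let $f,g$ be a basis of $U$ with $f^2=g^2=0$ and $f\cdot g=1$, and put
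\[
S'=\{x\in S : x\cdot f\equiv0 \bmod p\}\cong U(p)\oplus K .
\]
By \S\ref{ssK3}, $S'\cong S_{p,\sigma+1}$. Its dual is $S^*+\bfZ f/p$. From $S'\subset S\subset S^*\subset S'^*$ we get $\Gamma(S')\subset\Gamma(S)$ and $W(S')\subset W(S)$.

\begin{proposition}\label{descent}
We have $\Gamma(S)=W(S)\,\Gamma(S')$. In other words, the natural homomorphism $\Gamma(S')/W(S')\to\Gamma(S)/W(S)$ is surjective.
\end{proposition}
\begin{proof}
Let $\gamma\in\Gamma(S)$, and write $\gamma f=\alpha f+\beta g+z$ with $z\in K$. This vector is isotropic and is not in $pS^*$. We first multiply $\gamma$ on the left by reflections so as to achieve $\gamma f\equiv f\bmod pS$.

For the roots $r_w$ $(w\in K)$ defined by \eqref{sections}, we have
\begin{equation}\label{newdegree}
(s_{r_w}\gamma f)\cdot f=\alpha+z\cdot w-\tfrac12\beta w^2 .
\end{equation}
If $\beta\equiv0\bmod p$, then $\alpha\not\equiv0$ or $z\notin pK^*$, so \eqref{newdegree} is prime to $p$ for some $w$. We may thus assume $\beta\not\equiv0$. For $p=2$ this means $\beta\equiv1$. For odd $p$, the form on $K/pK$ has rank $20-2\sigma\ge2$. Restricting to a non-degenerate plane and completing the square, we see that \eqref{newdegree} takes every value modulo $p$. So we may assume $\beta\equiv1$ in all cases. Then $\alpha\equiv-z^2/2$, because $\gamma f$ is isotropic. Hence $\gamma f\equiv f+r_z=s_{r_z}f$, and one more reflection gives $\gamma f\equiv f\bmod pS$.

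Now write $\gamma f=f+px$ with $x\in S$. Then $\gamma$ preserves $S'$. From $(\gamma f)^2=0$ we get $x\cdot f=-px^2/2\equiv0\bmod p$, so $\gamma(f/p)-f/p=x\in S'$. For $y\in S^*$ we have $\gamma y-y\in S$ and
\[
(\gamma y-y)\cdot f=y\cdot(\gamma^{-1}f-f)\in p\bfZ ,
\]
so $\gamma y-y\in S'$. Thus $\gamma\in\Gamma(S')$.
\end{proof}

For $p=2$ and $h\in S_{2,\sigma}$ with $h^2=2$, both $s_h$ and $-1$ act trivially on the discriminant group. So $i_h\in\Gamma(S_{2,\sigma})$.

\begin{theorem}\label{lattice}
For $1\le\sigma\le10$, the group $\Gamma(S_{2,\sigma})$ is generated by the $s_r$ and $i_h$, where $r,h\in S_{2,\sigma}$, $r^2=-2$ and $h^2=2$.
\end{theorem}
\begin{proof}
For $\sigma=10$ this is Theorem \ref{Coble22} together with \eqref{duality}. The other cases follow from Proposition \ref{descent} by descending induction.
\end{proof}

\section{The automorphism groups of supersingular $K3$ surfaces}\label{sec5}

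\subsection{The case of characteristic two}

\begin{theorem}\label{Main}
Let $X$ be a supersingular $K3$ surface in characteristic $2$ with Artin invariant $\sigma$, and let $S=\NS(X)$.
\begin{enumerate}
\item $\Aut_s(X)$ is generated by the covering involutions of the separable morphisms $X\to\bfP^2$ of degree two and the inversions of the elliptic fibrations with a section.
\item Those among these involutions which preserve a genus one fibration generate a subgroup of index at most two.
\item $\Aut_s(X)\cong\Gamma(S)/W(S)$. This group is a quotient of the group $\mathfrak K$ in \eqref{universal}, and is isomorphic to $\mathfrak K$ if $\sigma=10$.
\item $\Aut(X)/\Aut_s(X)$ is cyclic of order dividing $2^\sigma+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{symplectic} and the faithfulness of the action on $S$, we have (4), and we may regard $\Aut_s(X)$ as a subgroup of $\Gamma_X$. Let $\pi_X\colon\Gamma(S)\to\Gamma_X$ be the projection given by \eqref{semidirect}.

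Let $h\in S$ with $h^2=2$. Changing its sign if necessary, we may assume that $h$ is in the positive cone. Let $h'$ be the nef class in its $W(S)$-orbit. Then $i_{h'}\in W(S)\,i_h$. By Lemma \ref{action}, $\iota_{h'}$ acts on $S$ as an element of this coset, and it preserves the nef cone. Hence
\[
\pi_X(i_h)=\iota_{h'}^* ,
\]
and $\iota_{h'}$ is symplectic by Lemma \ref{symplectic}. By Theorem \ref{lattice} these elements generate $\Gamma_X$. This proves $\Aut_s(X)=\Gamma_X$ and (1). The rest of (3) follows from \eqref{universal} and Proposition \ref{descent}.

For (2), embed $S_{2,10}$ in $S$ by repeating the construction of Section \ref{sec4}. Then $\pi_X(N)=\Gamma_X$, so $\pi_X(N_0)$ has index at most two. This subgroup is generated by the elements $\pi_X(i_h)=\pi_X(i_hs_e)$, where $h,e\in S_{2,10}$ satisfy $h^2=2$, $e^2=-2$ and $h\cdot e=0$. We may take $h$ in the positive cone. The isometry $i_hs_e$ fixes the isotropic vector $h-e$. So $\pi_X(i_hs_e)$ preserves the $W(S)$-orbit of $h-e$, and fixes the unique nef class in it. That class is a multiple of the fiber of a genus one fibration.
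\end{proof}

\begin{corollary}
For $X$ as above, $\Aut_s(X)$ is the subgroup of $\Aut(X)$ generated by all involutions. Finitely many of the involutions in Theorem \ref{Main}{\rm(1)} generate it. In particular the abelianization of $\Aut(X)$ is finite.
\end{corollary}
\begin{proof}
Every involution is symplectic by (4). The group $\mathfrak K$ has finite index in a finitely generated group, so it and its quotients are finitely generated. The assertions now follow from (1), (3) and (4).
\end{proof}

\begin{remark}
If $\sigma=10$, no genus one fibration on $X$ has a section (\cite[Corollary 1.6]{KS}), so only double planes occur in (1). The cases $\sigma\le3$ cover the Kummer surfaces associated with group schemes in \cite{KSch}.
\end{remark}

\subsection{The case of arbitrary characteristic}

\begin{theorem}\label{AnyChar}
Let $X$ and $X'$ be supersingular $K3$ surfaces in the same characteristic $p$, with $\sigma(X)\le\sigma(X')$. Then there is a surjective homomorphism $\Aut_s(X')\to\Aut_s(X)$.
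\end{theorem}
\begin{proof}
By Proposition \ref{descent} it suffices to know that $\Aut_s(X)=\Gamma_X$ for every supersingular $K3$ surface $X$. For $p=2$ this is Theorem \ref{Main}(3). For odd $p$ we use the crystalline Torelli theorem (Ogus \cite{Og2} for $p\ge5$, Bragg--Lieblich \cite{BL} for $p=3$). It says that an isometry of $S=\NS(X)$ comes from an automorphism if it preserves the nef cone and the period, which is a subspace of $(S^*/S)\otimes k$. Every element of $\Gamma_X$ does so, and we conclude by Lemma \ref{symplectic}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} D. Allcock, \emph{Congruence subgroups and Enriques surface automorphism groups}, J. London Math. Soc. {\bf 98} (2018), 1--11; arXiv:1601.00103.

\bibitem{Ar} M. Artin, \emph{Supersingular $K3$ surfaces}, Ann. Sci. \'Ecole Norm. Sup. {\bf 7} (1974), 543--567.

\bibitem{BP} W. Barth, C. Peters, \emph{Automorphisms of Enriques surfaces}, Invent. Math. {\bf 73} (1983), 383--411.

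\bibitem{BO} P. Berthelot, A. Ogus, \emph{Notes on crystalline cohomology}, Princeton Univ. Press, 1978.

\bibitem{Bor} R. Borcherds, \emph{Automorphism groups of Lorentzian lattices}, J. Algebra {\bf 111} (1987), 133--153.

\bibitem{BL} D. Bragg, M. Lieblich, \emph{Twistor spaces for supersingular $K3$ surfaces}, arXiv:1804.07282.

\bibitem{Co} A. Coble, \emph{The ten nodes of the rational sextic and of the Cayley symmetroid}, Amer. J. Math. {\bf 41} (1919), 243--265.

\bibitem{CS} J. H. Conway, N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{De} P. Deligne, \emph{Rel\`evement des surfaces $K3$ en caract\'eristique nulle}, Lecture Notes in Math. {\bf 868}, Springer, 1981, 58--79.

\bibitem{DK} I. Dolgachev, S. Kond\=o, \emph{A supersingular $K3$ surface in characteristic $2$ and the Leech lattice}, Int. Math. Res. Not. (2003), 1--23.

\bibitem{Gr} R. L. Griess, \emph{Quotients of infinite reflection groups}, Math. Ann. {\bf 263} (1983).

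\bibitem{KeKo} J. Keum, S. Kond\=o, \emph{The automorphism groups of Kummer surfaces associated with the product of two elliptic curves}, Trans. Amer. Math. Soc. {\bf 353} (2001), 1469--1487.

\bibitem{Ko} S. Kond\=o, \emph{The automorphism group of a generic Jacobian Kummer surface}, J. Algebraic Geom. {\bf 7} (1998), 589--609.

\bibitem{KM} S. Kond\=o, S. Mukai, \emph{The automorphism groups of Kummer surfaces in characteristic two and their complex analogues}, arXiv preprint, December 2024.

\bibitem{KSch} S. Kond\=o, S. Schr\"oer, \emph{Kummer surfaces associated with group schemes}, arXiv:1912.12015.

\bibitem{KS3} S. Kond\=o, I. Shimada, \emph{The automorphism group of a supersingular $K3$ surface with Artin invariant $1$ in characteristic $3$}, Int. Math. Res. Not. (2014), 1885--1924.

\bibitem{KS} S. Kond\=o, I. Shimada, \emph{On a certain duality of N\'eron--Severi lattices of supersingular $K3$ surfaces}, Algebr. Geom. {\bf 1} (2014), 311--333; arXiv:1212.0269.

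\bibitem{Ma} Y. Matsumoto, \emph{Inseparable Kummer surfaces}, arXiv:2403.02770.

\bibitem{Ni} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. {\bf 14} (1980), 103--167.

\bibitem{Ny} N. Nygaard, \emph{Higher de Rham--Witt complexes of supersingular $K3$ surfaces}, Compositio Math. {\bf 42} (1980), 245--271.

\bibitem{Og1} A. Ogus, \emph{Supersingular $K3$ crystals}, Ast\'erisque {\bf 64} (1979), 3--86.

\bibitem{Og2} A. Ogus, \emph{A crystalline Torelli theorem for supersingular $K3$ surfaces}, Arithmetic and Geometry II, Progr. Math. {\bf 36}, Birkh\"auser, 1983, 361--394.

\bibitem{RS} A. N. Rudakov, I. R. Shafarevich, \emph{Surfaces of type $K3$ over fields of finite characteristic}, J. Soviet Math. {\bf 22} (1983), 1476--1533.

\bibitem{Sh} I. Shimada, \emph{Moduli curves of supersingular $K3$ surfaces in characteristic $2$ with Artin invariant $2$}, arXiv:math/0505138.

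\bibitem{St} R. Steinberg, \emph{Generators, relations and coverings of algebraic groups, II}, J. Algebra {\bf 71} (1981), 527--543.

\bibitem{Ta} D. E. Taylor, \emph{The geometry of the classical groups}, Heldermann, 1992.

\end{thebibliography}

\end{document}
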